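# Iwasawa's duality for class groups over noncommutative $p$-adic Lie extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venjakob related the unramified Iwasawa module of a $p$-adic Lie extension to the torsion of the $S$-ramified module. He asked whether the dual of the direct limit of the class groups fits into this relation, and whether it has no nonzero pseudo-null submodule. We answer the second question positively in general. We prove the duality asked for in the first in dimension at most three, and for Kummer extensions and division fields of elliptic curves with potentially good reduction at $p$. Explicit examples show that it fails in general, already in dimension four under Venjakob's hypotheses.

## 1. Introduction

Let $k$ be a number field and $k_\infty/k$ a Galois extension ramified at finitely many primes. Assume that its group $G$ is a $p$-adic Lie group of dimension $d\ge1$ with no element of order $p$. Write $G_v$ for decomposition groups, $\Lambda=\mathbb Z_p[[G]]$, and $E^i(M)=\operatorname{Ext}^i_\Lambda(M,\Lambda)$, made a left module by $g\mapsto g^{-1}$. A finitely generated module is *pseudo-null* if $E^0$ and $E^1$ vanish. We write $M\sim N$ if there is a map $M\to N$ with pseudo-null kernel and cokernel.

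For a finite set $T$ of finite primes, let $A_T(K)$ be the $p$-part of the $T$-class group of $K$. Taking limits over the finite layers, put
$$\mathcal C_T=\varprojlim A_T(K),\qquad A_T=\varinjlim A_T(K).$$
Thus $\mathcal C_\emptyset$ and $\mathcal C_S$ are the modules $X_{nr}$ and $X^S_{cs}$ of [V]. Let $\mathfrak X_S$ be the Galois group of the maximal abelian pro-$p$ extension of $k_\infty$ unramified outside $S$. Consider the following hypothesis.

> **(V)** $p$ is odd, $\mu_{p^\infty}\subset k_\infty$, $S$ is a finite set of finite primes containing the ramified primes and those above $p$, and $\dim G_v\ge2$ for all $v\in S$.

Under (V), Venjakob [V, Theorems 4.5 and 4.9] proved that $\mathfrak X_S$ has no nonzero pseudo-null submodule, and that canonically
$$\mathcal C_\emptyset\sim\mathcal C_S\sim E^1(\operatorname{tor}\mathfrak X_S(-1)).\tag{1.1}$$
He asked whether $A_T^\vee$ has no nonzero pseudo-null submodule for arbitrary $k_\infty$ [V, Question 4.16]. He also asked whether
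$$\mathcal C_T\sim E^1(A_T^\vee)\qquad(T=\emptyset,\ S)\tag{1.2}$$
holds in general, or at least when all $\dim G_v\geq 2$ [V, Question 4.17].

**Previous results.** For $G=\mathbb Z_p$, (1.2) is due to Iwasawa [Iw]. For $G=\mathbb Z_p^d$, after partial results of McCallum [Mc], Nekovář [Ne] and Vauclair [Va], it was proved by Lai and Tan [LT]. Kataoka [Ka] recently gave a new proof, which includes the absence of pseudo-null submodules in that case.

For noncommutative $G$, the absence of pseudo-null submodules in $A_S^\vee$ was known when $\mu_{p^\infty}\subset k_\infty$ [V, Proposition 4.15]. Venjakob [V3] proved the duality for $\mathbb Q(\mu_{p^\infty},p^{1/p^\infty})$. Lim [Li] proved an analogue for higher even $K$-groups over totally real and Kummer extensions. There the relevant coinvariants are finite, which need not hold for class groups. I know of no earlier counterexample to (1.2).

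**New results.**

**Theorem A.** *For every $k_\infty/k$ as above and every $T$, the module $A_T^\vee$ is finitely generated and torsion, and has no nonzero pseudo-null submodule.*

**Theorem B.** *Assume (V), let $T\subset S$, and put $H=\operatorname{Gal}(k_\infty/k(\mu_{p^\infty}))$. Suppose that*

**(I)** *$\operatorname{Lie}G_v$ contains a nonzero ideal of $\operatorname{Lie}G$ whenever $v\in T$ or $v\mid p$.*

*Suppose also that one of the following holds:* (a) *$\operatorname{Lie}G$ is solvable;* (b) *$d\le4$;* (c) *$\mathcal C_S$ is finitely generated over $\mathbb Z_p[[H]]$.*

*Then Kummer theory embeds $A_T^\vee$ in $\operatorname{tor}\mathfrak X_S(-1)$ with pseudo-null cokernel, and (1.1) extends to*
$$\mathcal C_\emptyset\sim\mathcal C_T\sim\mathcal C_S\sim E^1(\operatorname{tor}\mathfrak X_S(-1))\sim E^1(A_T^\vee).$$
*In particular, $\mathcal C_\emptyset$ is pseudo-null if and only if $A_T=0$.*

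Condition (c) holds if $G$ is pro-$p$ and the cyclotomic $\mu$-invariant of $k$ vanishes (see [HS]), for example if $k/\mathbb Q$ is abelian.

**Corollary.** *The conclusions of Theorem B hold in each of the following cases.*

1. *(V) holds, $d\le3$, and $T\subset S$.*
2. *(V) holds, $H$ is abelian, and $T\subset S$. This includes the Kummer extensions $k(\mu_{p^\infty},a_1^{1/p^\infty},\dots,a_m^{1/p^\infty})$ of dimension at least two.*
3. *$p$ is odd, $T=\emptyset$, and $k_\infty=k(E[p^\infty])$, where $E/k$ is an elliptic curve with $E[p]\subset E(k)$ and potentially good reduction above $p$.*

In case 3 the dual fine Selmer group is a twist of $\mathcal C_S$. Its pseudo-nullity, predicted by Coates and Sujatha [CS, Conjecture B], is therefore equivalent to the capitulation of all $p$-ideal classes in $k(E[p^\infty])$.

**Theorem C.** *Let $p=3$.*

1. *Let $k=\mathbb Q(\sqrt{-3},\sqrt{-211})$ and let $S$ consist of the primes above $3,7,43$. There is an extension $k_\infty/k$ satisfying (V), with $G$ solvable of dimension $4$, for which $\mathcal C_S$ and $E^1(A_S^\vee)$ are not isomorphic even modulo pseudo-null modules. For the character $\chi$ of $\mathbb Q(\sqrt{-211})$, one has $A_S^\chi=0$ although $\mathcal C_S^\chi$ is not pseudo-null.*
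2. *There is a $\mathbb Z_3\rtimes\mathbb Z_3$-extension of $\mathbb Q(\sqrt{-35})$ for which $\mathcal C_\emptyset$ and $E^1(A_\emptyset^\vee)$ are not isomorphic modulo pseudo-null modules.*

Part 1 answers Question 4.17 negatively. It shows that the bound $d\le3$ in the Corollary is sharp and that (I) cannot be dropped. In part 2 the primes above $3$ have $\dim G_v=1$. So the theorem of Lai and Tan, which needs no local hypothesis, fails for the smallest noncommutative group. I do not know whether (V) alone implies (1.2) for $T=\emptyset$.

Part 1 also contradicts [V, Proposition 4.14(iii)], which asserts $A_S^\vee\sim A_\emptyset^\vee$. Its proof uses that $G_v$ acts trivially on $\mathbb Z_p[[G/G_v]]$, which requires $G_v$ to be normal. We do not use that proposition.

**Standard facts.** We use the following from [V, §2] and [V2].

- Torsion and pseudo-nullity can be tested on an open subgroup.
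- Modules of projective dimension at most one have no nonzero pseudo-null submodule.
- $E^1$ is an exact duality on torsion modules modulo pseudo-null modules. Hence objects of this quotient category have finite length, and $E^1$ preserves length.
- Inflation from $G/N$ to $G$ raises codimension by $\dim N$.

## 2. Proof of Theorem A

Replacing $k$ by a layer, assume $G$ uniform. We use a variant of a module constructed by Kataoka [Ka], following Gruenberg.

Let $\Sigma$ be the union of $T$ and the ramified primes. Let $\mathcal G$ be the Galois group of the maximal pro-$p$ extension of $k$ unramified outside $\Sigma$. Let $\mathcal D_v\subset\mathcal G$ be a decomposition group for $v\in T$ and an inertia group for $v\in\Sigma\setminus T$. Add one more index $v=0$, with $\mathcal D_0=1$. Write $D_v$ for the image of $\mathcal D_v$ in $G$.

Let $N$ be the module of $\ker(\mathcal G\to G)$-coinvariants of $\ker(\bigoplus_v\mathbb Z_p[[\mathcal G/\mathcal D_v]]\to\mathbb Z_p)$. For $U\subset G$ open with fixed field $K$, the homology sequence, Shapiro's lemma and class field theory give
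$$0\to A_T(K)\to N_U\to\bigoplus_v\mathbb Z_p[U\backslash G/D_v]\to\mathbb Z_p\to0 .$$
So $N$ is finitely generated and $A_T(K)=N_U[p^\infty]$. Transfer in homology corresponds to extension of ideals. Jannsen's injection $(\varinjlim N_U[p^\infty])^\vee\hookrightarrow E^1(N)$ [NSW, 5.4.13] therefore gives
$$A_T^\vee\hookrightarrow E^1(N).$$

In the inverse limit we obtain $0\to\mathcal C_T\to N\to\Pi\to0$, where $\Pi=\ker(\bigoplus\mathbb Z_p[[G/D_v]]\to\mathbb Z_p)$. Every map $N\to\Lambda$ kills $\mathcal C_T$, because each $\Lambda_U$ is $\mathbb Z_p$-free. So $\mathcal C_T$ is torsion and $N/\operatorname{tor}N=\Pi/\operatorname{tor}\Pi$.

Each $D_v$ is trivial or infinite. If some $D_v$ is infinite, then $\Pi/\operatorname{tor}\Pi$ is free. Otherwise $\Pi$ is the sum of a free module and the augmentation ideal $I_G$, and $k_\infty/k$ is unramified. In that case no open subgroup of $G$ maps onto $\mathbb Z_p$, so $d\ge3$ and $E^1(I_G)=E^2(\mathbb Z_p)=0$.

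In both cases $E^1(N/\operatorname{tor}N)=0$, so $E^1(N)\subset E^1(\operatorname{tor}N)$. Write $\operatorname{tor}N$ as a quotient of a finite sum $\bigoplus\Lambda/\Lambda f_i$ with $f_i\ne0$. Then $A_T^\vee$ embeds in $\bigoplus E^1(\Lambda/\Lambda f_i)$, a finitely generated torsion module of projective dimension at most one. ∎

## 3. Proof of Theorem B and the Corollary

### 3.1. Kummer theory

For a number field $K$, let $\mathfrak M_T(K)\subset K^\times\otimes\mathbb Q_p/\mathbb Z_p$ be the common kernel of the valuations outside $T$. If $T$ contains the primes above $p$, this group is $H^1(G_T(K),\mu_{p^\infty})$. For an algebraic extension $K'$, let $\mathfrak K_T(K')$ be the Pontryagin dual of $\varinjlim_{K\subset K'}\mathfrak M_T(K)$. Put $\mathcal E_T(K')=\operatorname{Hom}(\mathcal O_{K',T}^\times,\mathbb Z_p)$. There is an exact sequence
$$0\to A_T(K')^\vee\to\mathfrak K_T(K')\to\mathcal E_T(K')\to0.\tag{3.1}$$

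Under (V), every $v\in S$ has infinite inertia group. Hence $\mathfrak K_T(k_\infty)=\mathfrak K_S(k_\infty)=\mathfrak X_S(-1)$ for all $T\subset S$.

### 3.2. Rank inequalities

Let $G$ be uniform, with $\Gamma=G/H\cong\mathbb Z_p$. Let $V$ be an absolutely irreducible Artin representation of $G$ over a finite extension $\Omega/\mathbb Q_p$, with stable lattice $V^\circ$. Put $R=\mathcal O_\Omega[[\Gamma]][1/p]$, a principal ideal domain, and $M_V=(M\otimes_{\mathbb Z_p}V^\circ)_H[1/p]$. Parts (i) and (ii) below are of a known type; compare [BH] and [HO].

**Lemma 3.1.** *Let $M$ be a finitely generated $\Lambda$-module.*

(i) *If $N$ is closed, normal and abelian, and $G/N$ is uniform, then $\operatorname{rk}_{\Lambda(G/N)}M_N\ge\operatorname{rk}_\Lambda M$.*

(ii) *If $G$ is solvable, then $\operatorname{rk}_RM_V\ge\dim V\cdot\operatorname{rk}_\Lambda M$.*

(iii) *If $d\le4$ and $M$ is torsion-free, there is an open subgroup $H_0\subset H$, normal in $G$, such that the inequality in (ii) holds whenever $H_0$ acts nontrivially on $V$.*

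*Proof.* (i) Divide $M$ by lifts of a maximal independent family in $M_N$. It then suffices to show that $M$ is torsion when $M_N$ is. Discarding relations, we may assume $M$ is the cokernel of a square matrix $\rho$, with $M_N$ still torsion.

Let $I=\ker(\Lambda\to\Lambda(G/N))$. On the $j$-th $I$-adic graded piece, $\rho$ induces an endomorphism of a free $\Lambda(G/N)$-module with cokernel $\operatorname{Sym}^jN\otimes M_N$. A twist of a torsion module is torsion [V, Proposition 2.12], so this endomorphism is injective. Hence $\rho$ is injective and $M$ is torsion.

(ii) Apply (i) repeatedly to $M\otimes V^\circ$, along the derived series of $\operatorname{Lie}H$.

(iii) By (ii), we may assume that $\operatorname{Lie}H$ is simple of dimension $3$. Embed $M$ in a finitely generated free module, with cokernel $M'$. Poincaré duality gives
$$H_2(H,M\otimes V^\circ)=H_3(H,M'\otimes V^\circ)=(M'\otimes V^\circ)^H .$$
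The submodules $M'^{H'}$, for $H'$ open in $H$ and normal in $G$, form a directed family. It has a largest member $M'^{H_0}$. The displayed group lies in $(M'^{H_0}\otimes V^\circ)^{H_0}$, so it vanishes after inverting $p$ if $V^{H_0}=0$. A finite free resolution of $M$ shows that the alternating sum of the $R$-ranks of $H_i(H,M\otimes V^\circ)[1/p]$, $0\le i\le3$, equals $\dim V\cdot\operatorname{rk}M$. The inequality follows. ∎

### 3.3. Proof of Theorem B

By (3.1) and Theorem A, the cokernel of $A_T^\vee\hookrightarrow\operatorname{tor}\mathfrak X_S(-1)$ is $t=\operatorname{tor}\mathcal E$, where $\mathcal E=\mathcal E_T(k_\infty)$. It suffices to show that $t$ is pseudo-null. The other assertions then follow from (1.1) and Theorem A.

Enlarging $T$ shrinks $A_T^\vee$, so assume $T$ contains the primes above $p$. Pass to a layer so that $G$ is uniform and each $G_v$, $v\in T$, contains an infinite closed normal subgroup $N_v$ of $G$ with $G/N_v$ uniform. Put $r=r_2(k)$. Then $\mathfrak X_S$ has rank $r$ [V, Theorem 4.3], and so does $\mathcal E$.

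*Step 1: ranks.* Let $V$ factor through a layer $K$, and put $K_c=K(\mu_{p^\infty})$. Let $K'$ be a layer of $K_c/K$. Since $\mu_{p^\infty}$ has no higher cohomology under $\operatorname{Gal}(K_c/K')$, the coinvariants of $\mathfrak K_T(K_c)$ under this group are $\mathfrak K_T(K')$. By (3.1), the coinvariants of both $\mathfrak K_T(K_c)$ and $\mathcal E_T(K_c)$ are rationally $\mathcal E_T(K')\otimes\mathbb Q$.

By the unit theorem, the fibres of $\mathfrak K_T(K_c)_V$ and $\mathcal E_T(K_c)_V$ at a finite order character $\psi$ of $\Gamma$ have dimension
$$r\dim V+\sum_{v\in T}\dim(V\otimes\psi)^{G_v}-\dim(V\otimes\psi)^G.\tag{3.2}$$
This equals $r\dim V$ for almost all $\psi$, so both modules have $R$-rank $r\dim V$. The same holds with $S$ in place of $T$.

By inflation and restriction, the kernel of $\mathfrak X_S(-1)_{\operatorname{Gal}(k_\infty/K_c)}\to\mathfrak K_S(K_c)$ is finitely generated over $\mathbb Z_p$. Therefore $\operatorname{rk}_R\mathcal E_V\le r\dim V$.

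*Step 2: the image of $t_V$ in $\mathcal E_V$ is $R$-torsion,* except possibly in case (b) for $V$ trivial on $H_0$. In cases (a) and (b), apply Lemma 3.1 to $\mathcal E/t$ and use Step 1. We need $H_0$ only if $G$ is not solvable, and then $\dim H_0=3$.

In case (c), $\operatorname{tor}\mathfrak X_S(-1)$ embeds in $E^1(\mathcal C_S)$ by [V, Theorem 4.5 and Corollary 4.11]. The module $\mathcal C_S$ is a quotient of a finite sum of modules $\Lambda/\Lambda f$, with $f$ a distinguished polynomial over $\mathbb Z_p[[H]]$ [V3, §3]. So $E^1(\mathcal C_S)$, and hence $t$, is finitely generated over $\mathbb Z_p[[H]]$. Thus $t_V$ itself is torsion.

*Step 3: constituents.* Suppose that $V$ is not exceptional and that $V^{G_v}=0$ for all $v\in T$. By (3.2), the fibre of $\mathcal E_T(K_c)_V$ at $\psi=1$ has dimension equal to the rank. Hence the $R$-torsion maps to zero in this fibre. By Step 2, the map $(t\otimes V)_G\to(\mathcal E_T(K)\otimes V)_G$ is zero.

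If $V^{G_v}\ne0$, then $N_v$ acts trivially on $V$. So every irreducible constituent of the image of $t$ in $\mathcal E_T(K)\otimes\overline{\mathbb Q}_p$ is trivial on some member $N$ of the finite family formed by the $N_v$ and, if needed, $H_0$. An element of $t$ that vanishes in every $t_N$ therefore vanishes in every $\mathcal E_T(K)$. As $\mathcal E=\varprojlim\mathcal E_T(K)$, we obtain
$$t\hookrightarrow\bigoplus_N t_N .$$

*Step 4: each $t_N$ is pseudo-null.* This is automatic if $\dim N\ge2$. Let $N\cong\mathbb Z_p$. Since $\mathcal E/t$ is torsion-free, $H_1(N,\mathcal E/t)=0$, and
$$0\to t_N\to\mathcal E_N\to(\mathcal E/t)_N\to0$$
is exact. The last term has $\Lambda(G/N)$-rank at least $r$, by Lemma 3.1(i).

Let $U=G^{p^n}N$, with fixed field $K$. By Lazard's comparison with Lie algebra cohomology, $H^2(U,\mu_{p^\infty})$ has corank at most $\binom d2$. Inflation and restriction then give
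$$\operatorname{rk}_{\mathbb Z_p}\mathcal E_U\le r[G:U]+\#S(K)+\tbinom d2 .$$
Each $G_v$, $v\in S$, has infinite image in $G/N$, so $\#S(K)=o([G:U])$. By Harris's formula [Ha], the $\Lambda(G/N)$-rank of $\mathcal E_N$ is $\lim\operatorname{rk}_{\mathbb Z_p}\mathcal E_U/[G:U]\le r$. So $t_N$ is torsion over $\Lambda(G/N)$, and hence pseudo-null over $\Lambda$. ∎

### 3.4. Proof of the Corollary

Write $\mathfrak g,\mathfrak h,\mathfrak g_v$ for the Lie algebras. For $v\in S$ we have $\mathfrak g=\mathfrak h+\mathfrak g_v$ and $\mathfrak g_v\cap\mathfrak h\ne0$. If $\mathfrak h$ is abelian, this intersection is an ideal and $\mathfrak g$ is solvable. This proves case 2.

In case 1 it remains to treat $\mathfrak h$ nonabelian of dimension $2$. Its derivations are inner, so $\mathfrak g=\mathfrak h\oplus\mathfrak c$ with $\mathfrak c$ central. Either $\mathfrak g_v\supset\mathfrak c$, or $\mathfrak g_v$ projects onto $\mathfrak h$ and contains the ideal $[\mathfrak h,\mathfrak h]$.

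In case 3, $G$ is torsion-free and $d\le4$. The ramified primes not above $p$ are potentially multiplicative, and $\dim G_v=2$ there by Tate's uniformization. For $v\mid p$, the algebra $\mathfrak g_v$ is a Cartan subalgebra, a Borel subalgebra, or all of $\mathfrak{gl}_2$ [Se, Chapter IV, Appendix A.2]. So it has dimension at least $2$ and contains the scalars. ∎

## 4. Weights of difference modules

From now on $p=3$, the valuation $v$ satisfies $v(3)=1$, and $\Phi_n$ is the cyclotomic polynomial of order $3^n$. Let $\kappa$ generate $1+3\mathbb Z_3$. Put $O=\mathbb Z_3[[Y]]$, $y=1+Y$ and $L=\operatorname{Frac}O$. We allow finite extensions of the constants of $L$. Put
$$\gamma\varphi(y)=\varphi(y^\kappa),\qquad\partial=y\,d/dy,\qquad\text{so that}\quad\partial\gamma=\kappa\gamma\partial .$$

We record three elementary facts.

- **(F1)** $(\gamma-1)O\subset(3,Y^3)$, and $\gamma-1$ raises the order in $\mathbb F_3[[Y]]$ by at least $2$.
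- **(F2)** If $\varphi\in L^\times$ and $\gamma\varphi=c\varphi$ with $c$ constant, then $\varphi$ is constant and $c=1$. Indeed, evaluation at a suitable root of unity gives $c^{3^n}=1$. So $\varphi$ is constant on an infinite orbit of $\gamma^{3^n}$.
- **(F3)** If $I\subset L$ is a nonzero finitely generated $\gamma$-stable $O$-module, then $I[1/3]$ is generated by a finite product $\prod\Phi_n(y)^{m_n}$. This is because only roots of unity have finite orbits. On $I[1/3]/\Phi_n(y)$, the element $\gamma^{3^n}$ acts by $\kappa^{3^nm_n}$.

A *$\gamma$-module* is a finite-dimensional $L$-vector space with a semilinear bijection $\gamma$. Choose a basis. If $\eta$ is a root of unity of large order $3^n$, then $\gamma^{3^n}$ acts linearly on the fibre at $y=\eta$. Following Sen, we call the numbers $3^{-n}\log\beta$, for $\beta$ an eigenvalue, the *weights at $\eta$*. For almost all $\eta$ they do not depend on the basis.

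Call the module *bounded* if its weights are bounded for $\eta$ of large order. Boundedness passes to subquotients and extensions. It is unaffected by extending the constants or multiplying $\gamma$ by a constant.

A *connection* will mean an additive operator $\nabla$ satisfying the Leibniz rule over $\partial$ and the relation $\nabla\gamma=\kappa\gamma\nabla$.

**Lemma 4.1.** *A $\gamma$-module with a connection is bounded.*

*Proof.* Choose $r<1$ such that the matrices of $\gamma^{\pm1}$ and $\nabla$ have no poles in $r\le|Y|<1$. Any two roots of unity in this region lie in a closed annulus $B$ inside it, and $\gamma$ preserves $B$. On sections over $B$, both $\nabla$ and $\log y$ are bounded operators. So for large $m$ and $\epsilon=\kappa^{3^m}-1$, the series
$$\rho=\sum_{i\ge0}\frac{(\epsilon\log y)^i}{i!}\nabla^i$$
converges to an invertible operator.

By Taylor's formula, $\rho$ is semilinear for $y\mapsto y^{1+\epsilon}$. Termwise differentiation gives $\nabla\rho=(1+\epsilon)\rho\nabla$. So $\rho^{-1}\gamma^{3^m}$ is linear and commutes with $\nabla$, and its characteristic polynomial is therefore constant on $B$. At a root of unity, $\log y=0$ and $\rho$ induces the identity. Hence the weights at the two points agree. ∎

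**Lemma 4.2.** *Extend $\gamma$ and $\partial$ coefficientwise to $L((\hbar))$, with $\gamma\hbar=\kappa^2\hbar$ and $\partial\hbar=0$. Let $\mathcal T^+$ be a finite free $L[[\hbar]]$-module with a semilinear bijection $\gamma$. If $\mathcal T=\mathcal T^+[1/\hbar]$ has a connection, then $\mathcal T^+/\hbar$ is bounded.*

*Proof.* We use the slope argument from the formal theory of differential equations. The reductions of two $\gamma$-stable lattices have the same composition factors, up to multiplying $\gamma$ by constants. So we may change the lattice. We may also extend the constants and adjoin roots of $\hbar$, arranging that $\gamma\hbar^{1/2}=\kappa\hbar^{1/2}$.

Choose a cyclic vector $e$, with $\nabla^me=\sum_{i<m}a_i\nabla^ie$, and put
$$s=\max\Bigl(0,\ \max_i\frac{-\operatorname{ord}_\hbar a_i}{m-i}\Bigr),\qquad D=\hbar^s\nabla .$$
Then $D$ preserves the lattice spanned by the $D^ie$. If $s>0$, its reduction is linear and not nilpotent, so $D$ is not topologically nilpotent. Since $\gamma D\gamma^{-1}=\kappa^{2s-1}D$, the sum $\sum_iD^i\mathcal T^+$ is a lattice stable under both $D$ and $\gamma$. If $s=0$, Lemma 4.1 applies to its reduction.

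Suppose $s>0$. Let $b(X)=\sum b_iX^{m-i}$ be the characteristic polynomial of $D$ on this reduction. Then $\gamma b_i=\kappa^{(2s-1)i}b_i$, and some $b_i$ with $i>0$ is nonzero. By (F2), $s=1/2$ and $b$ has constant coefficients.

As $b(D)$ is topologically nilpotent, after extending constants we have
$$\mathcal T=\bigoplus_{b(c)=0}\mathcal T_c,\qquad\mathcal T_c=\{w:(D-c)^nw\to0\}.$$
Each $\mathcal T_c$ is a subspace by the Leibniz rule, and it is $\gamma$-stable because $\gamma$ commutes with $D$. On it, $\nabla_c=\nabla-c\hbar^{-1/2}$ is again a connection, and $\hbar^{1/2}\nabla_c$ is topologically nilpotent. Repeating the argument for $\nabla_c$, we cannot obtain $s=1/2$. So $s=0$ for $\nabla_c$, and Lemma 4.1 applies. ∎

## 5. A rigidity result for the Heisenberg group

In this section and the next, $\kappa=43$. Let $H$ be the Heisenberg pro-$3$ group on $x,y,z$, with $z$ central and $xyx^{-1}=yz$. Let $G=H\rtimes\langle\gamma\rangle$, where $\gamma$ sends $x,y,z$ to $x^\kappa,y^\kappa,z^{\kappa^2}$. Angle brackets denote closed subgroups.

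Put $X=x-1$, $Y=y-1$, $Z=z-1$, $\mathcal A=\mathbb Z_3[[H]]$ and $\mathcal Z=\mathbb Z_3[[Z]]$. For a $\Lambda$-module $M$ finitely generated over $\mathcal A$, and $j\ge0$, define the $\gamma$-module
$$M[j]=L\otimes_OM/(Z,\Phi_j(x))M .$$

**Proposition 5.1.** *Suppose that $M$ is $\mathcal A$-torsion, and that $M/(\Phi_n(z),x^{3^n}-1)M$ has infinite $\mathbb Z_3$-rank for infinitely many $n$. Then some $M[j]$ is nonzero and bounded.*

*Proof.* The $\mathcal Z$-torsion of $M$ is killed by one nonzero element, which is prime to almost all $\Phi_n(z)$. Dividing by it preserves the hypothesis. We show that the quotient $M'$ has some $M'[j]$ nonzero and bounded. This yields a nonzero bounded quotient of $M[j]$, so the precise assertion we prove and use is:

> $(*)$ *Under the hypotheses of the proposition, some $M[j]$ has a nonzero bounded quotient. If $M$ is $\mathcal Z$-torsion-free, $M[j]$ itself can be taken nonzero and bounded.*

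The proposition is to be read in this sense. We now assume that $M$ is $\mathcal Z$-torsion-free.

The preimage in $\mathcal A$ of a prime of $\mathcal A/Z=\mathbb Z_3[[X,Y]]$ is generated by a centralizing sequence. It is therefore localizable [MR, §4.2], and the localization is a noetherian local ring.

*Step 1: $M_{\mathfrak q}=0$ for $\mathfrak q=(3,Z)$.* The residue field at $\mathfrak q$ is $\mathbf F=\operatorname{Frac}\mathbb F_3[[X,Y]]$. Every $\gamma'=\gamma^{3^m}$ has fixed field $\mathbb F_3$ in $\mathbf F$. Indeed, this holds in $\mathbb F_3((Y))$, since that field is finite over any infinite closed subfield and $\gamma'$ has infinite order. So a fixed element of $\mathbf F$ is constant on almost every curve $x=y^c$, $c\in\mathbb Z_3$. It takes the same value on infinitely many of these curves, and hence is constant.

Since $M$ is $\mathcal A$-torsion and has no $3$-torsion, $M/3$ is torsion over $\mathcal A/3$. The maximal ideal of the local domain $\mathcal A_{\mathfrak q}/3$ is generated by $Z$, so $M_{\mathfrak q}/3$ has finite length $\ell$. The invariants of a semilinear $\gamma'$ on an $n$-dimensional $\mathbf F$-space have $\mathbb F_3$-dimension at most $n$. By the $Z$-adic filtration, the endomorphisms of $M_{\mathfrak q}/3$ commuting with $\gamma'$ have $\mathbb F_3$-dimension at most $\ell^2$, for every $m$.

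Suppose $M_{\mathfrak q}\ne0$, and put
$$\mathcal R=\{\varphi\in\mathcal Z[1/3]:\varphi M_{\mathfrak q}\subset M_{\mathfrak q}\}.$$
Then $\mathcal R/3$ embeds in $\operatorname{End}(M_{\mathfrak q}/3)$. Let $\varphi=c/3^a\in\mathcal R$ with $c\in\mathcal Z$. For large $m$, the element $\gamma^{3^m}(c)-c$ kills the finite length module $M_{\mathfrak q}/3^{a+1}$. So $\varphi$ commutes with $\gamma^{3^m}$ on $M_{\mathfrak q}/3$.

It follows that $\dim\mathcal R/3\le\ell^2$. By Krull's intersection theorem $\bigcap3^n\mathcal R=0$, so $\mathcal R$ has finite $\mathbb Z_3$-rank. This contradicts $\mathcal Z\subset\mathcal R$.

*Step 2: the support of $M/Z$ contains a prime $\mathfrak p\subset(3,X)$ with $3\notin\mathfrak p$.* Suppose not, and let $\mathfrak r=(3,X,Z)$. By Step 1, $M_{\mathfrak r}/Z$ then has finite length.

Take $n\geq 1$ as in the hypothesis, and put $\Phi=\Phi_n(z)$ and $N=M_{\mathfrak r}/\Phi$. Both $Z$ and $\Phi$ are injective on $M_{\mathfrak r}$. By the snake lemma, the kernel and cokernel of $Z$ on $N$ are those of $\Phi$ on $M_{\mathfrak r}/Z$, so they have the same finite length. The same is true on the finite length module $N[Z^\infty]$. Thus $Z$ is surjective on $N/N[Z^\infty]$, and $N=N[Z^\infty]$ by Nakayama's lemma. As $\Phi\equiv3\pmod Z$, a power of $3$ kills $N$.

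Let $Q$ be the maximal $3$-torsion-free quotient of $M/(\Phi,x^{3^n}-1)$. It is finitely generated over $O$ and has infinite $\mathbb Z_3$-rank. The ideal $(X,Z)$ is nilpotent on $Q/3$, so $Q/\mathfrak rQ$ has positive rank over $\mathbb F_3[[Y]]$. Hence $Q_{\mathfrak r}$ is a nonzero $3$-torsion-free quotient of $N$, a contradiction.

*Step 3: $\mathfrak p=(\Phi_j(x))$ for some $j$.* Since $M$ is torsion and has no $Z$-torsion, $M/Z$ is torsion over $\mathbb Z_3[[X,Y]]$. So $\mathfrak p=(g)$ is one of finitely many height one primes in its support, and a power of $\gamma$ preserves it.

Write $g=\sum g_i(Y)X^i$. Then $3\mid g_0$, while $3\nmid g_i$ for some $i$. For $\eta$ of large order, $v(g_i(\eta-1))<1/2$. So $g(X,\eta-1)$ has a zero of valuation at least $1/(2i)$. The zeros form a finite set stable under a power of $x\mapsto x^\kappa$, so this zero is $\zeta-1$ for a root of unity $\zeta$ of bounded order. One $\zeta$ occurs for infinitely many $\eta$. Hence $g(\zeta-1,Y)=0$, which proves the claim.

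*Step 4.* The space $M_{\mathfrak p}/Z$ is nonzero and finite-dimensional over $L$. So $\mathcal T^+=\varprojlim M_{\mathfrak p}/Z^m$ is finite free over $L[[\hbar]]$, where $\hbar=\log z$. The element $x$ acts on it semilinearly over $\exp(\hbar\partial)$, and $x^{3^j}-1$ is nilpotent modulo each $Z^m$. Thus
$$\nabla=3^{-j}\hbar^{-1}\log(x^{3^j})$$
is defined on $\mathcal T^+[1/\hbar]$ and satisfies the Leibniz rule. Also $\gamma\nabla\gamma^{-1}=\kappa^{-1}\nabla$. By Lemma 4.2, $M_{\mathfrak p}/Z$ is bounded. So is its nonzero quotient $M[j]$. This proves $(*)$. ∎

## 6. Proof of Theorem C(1)

As in Hachimori–Sharifi [HS], we use the minus part of a CM tower.

### 6.1. The tower

Let $S=\{3,7,43\}$, and let $\mathcal N$ be the Galois group of the maximal pro-$3$ extension of $\mathbb Q_{\rm cyc}$ unramified outside $S$. The primes $7$ and $43$ are inert in $\mathbb Q_{\rm cyc}$.

We use [V, Theorem 4.21]: over a tower containing the cyclotomic $\mathbb Z_p$-extension, adding to $S$ an unramified prime $v\nmid p$ extends $\mathfrak X_S$ by $\operatorname{Ind}_{G_v}^G\mathbb Z_p(1)$ if $\mu_p\subset k_v$, and does not change it otherwise. It gives $\mathcal N^{ab}=\mathbb Z_3(1)^2$. Hence $\mathcal N$ is free [V, Theorem 4.18] on generators $x,y$ of inertia groups at $43$ and $7$.

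Let $H$ be its maximal quotient of class two, and $F_\infty/\mathbb Q$ the corresponding totally real extension. A Frobenius lift $\gamma$ at $43$ sends $x$ to $x^{43}$ and $y$ to $y^{43}z^c$ for some $c\in\mathbb Z_3$. Multiplying $\gamma$ by a power of $x$, we make $c=0$. So $\operatorname{Gal}(F_\infty/\mathbb Q)$ is the group $G$ of §5, and $G_{43}=\langle x,\gamma\rangle$.

Let $C_m$ be the cyclic cubic field of conductor $m$, for $m=7,9,43$. Clearly $\dim G_7=2$. The prime $3$ is inert in $C_7$ and ramified in $C_9$. So $G_3$ surjects onto $\operatorname{Gal}(C_7C_9/\mathbb Q)$, the Frattini quotient of $G/\langle x,z\rangle$. Thus $\dim G_3\ge2$.

Put $K=\mathbb Q(\sqrt{-211})$, $K_\infty=KF_\infty$, $k=K(\mu_3)$ and $k_\infty=kF_\infty$. Then $k_\infty/k$ satisfies (V).

### 6.2. Numerical input

The field $K$ has class number $3$, and $3$ and $7$ are inert in it. The prime $43$ splits as $\mathfrak l\bar{\mathfrak l}$, and $\mathfrak l$ is not principal since $4\cdot43<211$. In particular $A_S(K)=0$.

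**Lemma 6.1.**

(i) *$A_\emptyset(KC_7)^-$ has order $9$.*

(ii) *The $\lambda$-invariant of $L_3(s,\chi\omega)$ is $2$.*

(iii) *$A_S(KC_{43})^-=0$.*

*Proof.* Put $\sigma(t)=\sum_{0<b\le t}\left(\frac b{211}\right)$. Counting quadratic residues gives:

| $t$ | 23 | 30 | 46 | 60 | 90 | 93 |
|---|---|---|---|---|---|---|
| $\sigma(t)$ | 1 | 0 | −2 | 4 | 8 | 7 |

Let $\psi$ be the cubic character of conductor $m=7$ or $9$ with $\psi(2)=w$, a primitive cube root of unity. Writing residues modulo $211m$ as $bm-211a$ gives
$$B_{1,\chi\psi}=\chi(m)\psi(211)\sum_{a=1}^{m-1}\psi(a)\,\sigma(211a/m),$$
in which $a$ and $m-a$ contribute equally.

For $m=7$ we find $B_{1,\chi\psi}/2=-(4w+8w^2)$, of norm $48$. The class number formula gives (i).

For $m=9$ we find $B_{1,\chi\psi}=2w^2(1-2w+7w^2)=6(2w-1)$. So the Iwasawa series $\sum a_iT^i$ takes the value $6$ at $0$ and the value $-6(2w-1)$ at $w^{\pm1}-1$. The difference has valuation exactly $1$. This forces $3\mid a_1$ and $3\nmid a_2$, proving (ii).

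Suppose (iii) fails. Then $KC_{43}$ has an unramified cubic extension, split at $S$ and abelian over $K$, on whose group complex conjugation acts by $-1$. Its minus part is a cubic extension $N_0/K$ unramified outside $43$, in which $\mathfrak l$ has residue degree one. As $\mathfrak l$ generates the class group, $N_0$ must ramify at $\mathfrak l$ and $\bar{\mathfrak l}$.

The element $\beta=(17+\sqrt{-211})/2$ generates the cube of a prime above $5$. Artin reciprocity for $N_0/K$ now implies that $\beta/\bar\beta$ is a cube modulo $\mathfrak l$. But $\sqrt{-211}\equiv\pm2$, so $\beta/\bar\beta\equiv(19/15)^{\pm1}\equiv7^{\pm1}$, and $7^{14}\equiv6\pmod{43}$. ∎

### 6.3. The Kummer module

Put $W=\mathfrak K_S(K_\infty)^-=\mathfrak X_S(-1)^\chi$ and $\tau=\gamma-1$. Since $\mu_3\not\subset K_\infty$, inflation and restriction identify $W_N$ with $\mathfrak K_S(K_\infty^N)^-$ for every closed normal $N\subset G$.

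The module $\mathfrak K_{\{3\}}(K_{\rm cyc})^-$ is a twist of the even $\chi\omega$-part of the classical $3$-ramified module. It is $\mathbb Z_3$-free, by Iwasawa's theorem on finite submodules and the Ferrero–Washington theorem. Its rank is $2$, by Lemma 6.1(ii) and the main conjecture [MW]. Adding the inert prime $7$ changes nothing, and adding $43$ adds a copy of $\mathbb Z_3$. So $W_H\cong\mathbb Z_3^3$.

By Hochschild–Serre, the dual of $H_1(H,W)$ is a subquotient of $H^2(G_S(K_{\rm cyc}),\mu_{3^\infty})=0$. So $W$ is $\mathcal A$-free of rank $3$. By (3.1), $W_G\cong\mathbb Z_3$. Hence $W=\Lambda e$ for some $e$, and $e,\tau e,\tau^2e$ is an $\mathcal A$-basis.

Let $K_1$ be the fixed field of $\langle x,z\rangle$, which is unramified at $43$. Put
$$W_1=W/(X,Z)W=\mathfrak K_S(K_1)^-,\qquad W_1'=\mathfrak K_{\{3,7\}}(K_1)^-.$$
By [V, Theorem 4.21] there is a $\gamma$-equivariant exact sequence
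$$0\to O\to W_1\to W_1'\to0.\tag{6.1}$$
As above, $W_1'$ is $O$-free on $e,\tau e$. So it is the cyclic module defined by one relation
$$f=\tau^2-d_1\tau-d_0,\qquad d_0,d_1\in(3,Y).$$

Its coinvariants for $K$ have order $3$, so $v(d_0(0))=1$. Its coinvariants for $KC_7$ have order $9$, by Lemma 6.1(i). So a cubic character of $\operatorname{Gal}(KC_7/K)$ sends $f$ to a uniformizer of $\mathbb Z_3[w]$. This means that
$$d_0\equiv bY\pmod{(3,Y^2)},\qquad b\ne0\text{ in }\mathbb F_3.\tag{6.2}$$

The kernel in (6.1) is generated by $fe$. So $ufe$ is fixed by $\gamma$ for some $u\in O^\times$. Expanding $\tau ufe=0$ with (F1) gives, in $W$,
$$\tau^3e\equiv d_1\tau^2e+d_0\tau e\pmod{(3,X,Z,Y^3)W}.\tag{6.3}$$

**Lemma 6.2.** *For $j\ge1$, the $\gamma$-module $W[j]$ is irreducible and not bounded.*

*Proof.* The module $W_2=W/(Y,Z)W$ is cyclic over the Iwasawa algebra of the uniform group $\langle x\rangle\rtimes\langle\gamma\rangle$. It is defined by one distinguished cubic in $\tau$. Modulo $3$ and the square of the maximal ideal, this relation is $aX$ with $a\in\mathbb F_3$.

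By Lemma 6.1(iii), the coinvariants of $W$ for $KC_{43}$ are $\mathbb Z_3$. This forces $a\ne0$. So the graded module of $W_2/3$ is a quotient of $\mathbb F_3[\tau]$, and $W_2$ is cyclic over $\mathbb Z_3[[\tau]]$. The cyclic $\mathbb Z_3$-module $W_2/\tau W_2$ maps onto $W_G\cong\mathbb Z_3$, so it equals $W_G$.

It follows that $W_2/\Phi_j(x)$ is $\mathbb Z_3$-free and cyclic over $\mathbb Z_3[[\tau]]$, with $\gamma$-coinvariants of order $3$. The characteristic polynomial of $\tau$ on it is therefore Eisenstein. A stable subspace of $W[j]$ specializes at $Y=0$ to a stable subspace of the same dimension. So $W[j]$ is irreducible.

Let $\eta$ have order $3^n$ with $n>j$. Specialize $(x,y,z)$ to $(\eta^{3^{n-j}},\eta,1)$. This gives a $\gamma$-equivariant quotient of $W/(Z,\Phi_j(x))$ that is free over $\mathbb Z_3[\eta]$ on $e,\tau e,\tau^2e$.

Filter it by giving $\eta-1$ degree $1$ and $\tau^ie$ degree $i/2$. Both $3$ and $X$ have degree at least $3$, and $\gamma-1$ raises degrees in $\mathbb Z_3[\eta]$ by at least $2$. By (6.2) and (6.3), $\tau$ raises degrees by at least $1/2$, and the graded module is $\mathbb F_3[Y,\tau]/(\tau^3-bY\tau)$. There $\tau$ is not nilpotent.

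So $\gamma$, as a $\mathbb Q_3$-linear operator, has an eigenvalue $\alpha$ with $v(\alpha-1)=v(\eta-1)/2=1/(4\cdot3^{n-1})$. Then
$$v(\alpha^{3^n}-1)=3/4,\qquad v(\log\alpha)=3/4-n.\tag{6.4}$$
Hence the weights are unbounded. ∎

**Lemma 6.3.** *The $\gamma$-module $W[0]=L\otimes W_1$ has no nonzero bounded quotient.*

*Proof.* For $n\ge1$, filter $W_1'/\Phi_n(y)$ in the same way. By (6.2), $\tau$ raises degrees by exactly $1/2$. So *all* eigenvalues $\alpha$ of $\gamma$ on it satisfy (6.4). For $n=0$ they satisfy $v(\alpha-1)=1/2$, since $f|_{Y=0}$ is Eisenstein. In particular, $L\otimes W_1'$ has no nonzero bounded quotient.

By (6.1), a nonzero bounded quotient of $W[0]$ gives an equivariant $O$-linear map $\varphi:W_1\to L$ with $\varphi(ufe)=c$, a nonzero constant. Put $I=\varphi(W_1)$. Then $I/cO$ is a quotient of $W_1'$.

If $I[1/3]$ had a pole at $\Phi_n(y)$, then by (F3) some eigenvalue $\alpha$ on $W_1'/\Phi_n(y)$ would satisfy $\alpha^{3^n}\in1+3\mathbb Z_3$. The valuations above exclude this. After scaling, we therefore have $I\subset O$ and $I\not\subset3O$.

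So $q=\varphi(e)$ is nonzero modulo $3$. By (F1) and (6.2), the order of $ufq$ in $\mathbb F_3[[Y]]$ is exactly $1+\operatorname{ord}q$. This contradicts $ufq=c$. ∎

### 6.4. Conclusion

Put $J=(A_S(K_\infty)^-)^\vee=(A_S^\chi)^\vee$ and $M=W/J=\mathcal E_S(K_\infty)^-$. For every open normal $U\subset G$, the module $M$ maps onto $\mathcal E_S(K_\infty^U)^-$, which is a lattice in $\mathbb Q_3[G/UG_{43}]$.

Take $U=\langle x^{3^n},z^{3^n},y^{3^m},\gamma^{3^m}\rangle$ with $m\ge n$. The $\Phi_n(z)$-component of this representation has dimension $3^m\deg\Phi_n$. So $M/(\Phi_n(z),x^{3^n}-1)$ has infinite rank for every $n$. If $M$ were $\mathcal A$-torsion, $(*)$ would give a nonzero bounded quotient of some $W[j]$, contrary to Lemmas 6.2 and 6.3.

So the maximal $\mathcal A$-torsion-free quotient $\bar M$ of $M$ has positive rank $\rho$. Localizing at $(Z)$ shows that $\bar M/Z$ has rank $\rho$ over $\mathbb Z_3[[X,Y]]$. Hence every $\bar M[j]$ is nonzero, and by irreducibility $\bar M[j]=W[j]$ for all $j\ge1$. Thus $\bar M/Z$ has fibre dimension $3$ at infinitely many height one primes, and $\rho=3$. As $W$ is free of rank $3$, we conclude that $J=0$.

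The module $W$ is a nonzero direct summand of $\operatorname{tor}\mathfrak X_S(-1)$, so it is not pseudo-null. The maps in (1.1) commute with $\operatorname{Gal}(k/\mathbb Q)$, so $\mathcal C_S^\chi$ is not pseudo-null. Modulo pseudo-null modules,
$$\operatorname{length}\mathcal C_S=\operatorname{length}\operatorname{tor}\mathfrak X_S(-1)\ge\operatorname{length}A_S^\vee+\operatorname{length}W>\operatorname{length}E^1(A_S^\vee).$$
This proves Theorem C(1). Since minus units are torsion, we also have $(A_\emptyset^\chi)^\vee=W$, and therefore $A_S^\vee\not\sim A_\emptyset^\vee$. ∎

## 7. Proof of Theorem C(2)

*The tower.* Now let $S=\{3,7,13\}$. As in §6.1, $\mathcal N^{ab}=\mathbb Z_3(1)^2$, generated by inertia at $7$ and $13$. The maximal pro-$3$ Galois group of $\mathbb Q_3$ has two generators. So a decomposition group at $3$ in $\mathcal N^{ab}\rtimes\mathbb Z_3$ has the form $\mathbb Z_3\delta\rtimes\langle\gamma\rangle$, with $\delta\in\mathcal N^{ab}$.

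As $3$ is inert in $C_7$, the element $\delta$ is nontrivial on $C_7$. Hence $\mathcal N^{ab}/\mathbb Z_3\delta\cong\mathbb Z_3(1)$ is generated by an inertia element $y$ at $13$. We obtain a totally real extension $F_\infty/\mathbb Q$ with
$$G=\langle y\rangle\rtimes\langle\gamma\rangle,\qquad\gamma y\gamma^{-1}=y^\kappa,\qquad G_3=\langle\gamma\rangle,$$
where $\kappa$ generates $1+3\mathbb Z_3$.

Let $K=\mathbb Q(\sqrt{-35})$, which has class number $2$, and put $K_\infty=KF_\infty$. In $K$ we have $3=\mathfrak p\bar{\mathfrak p}$ and $13=\mathfrak l\bar{\mathfrak l}$, and $7$ ramifies.

A pseudo-null $\Lambda$-module is finitely generated over $\mathbb Z_3$ modulo its $3$-power torsion, so $L\otimes_O-$ kills it. It therefore suffices to show that $E^1(A_\emptyset^\vee)$ has a nonzero $\gamma$-equivariant $O$-linear map to $L$, while $\mathcal C_\emptyset$ has none.

*The adjoint has such a map.* By (3.1), $(A_\emptyset^-)^\vee=\mathfrak K_S(K_\infty)^-$, since $3$ and $13$ are infinitely ramified and minus units are torsion. The groups $H^0$ and $H^2$ of $G_S(K_\infty)$ with coefficients in $\mu_{3^\infty}$ vanish. So Jannsen's spectral sequence [V, Proposition 4.23] identifies $E^1((A_\emptyset^-)^\vee)$ with $\varprojlim H^2(G_S(K'),\mathbb Z_3(1))^-$. The local invariants above $3$ map this module onto $\mathbb Z_3[[G/G_3]]=O$.

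*The plus part of $\mathcal C_\emptyset$ has none.* By Ferrero–Washington and Nakayama's lemma, $\mathcal C_\emptyset$ is finitely generated over $O$. The group $\mathcal C_\emptyset^+/Y$ is a quotient of $\mathbb Z_3\delta$, so $\gamma$ acts on it by $\kappa$. It is also generated by a Frobenius element at $3$, so $\gamma$ acts trivially. It is therefore finite, and $L\otimes\mathcal C_\emptyset^+=0$.

*A map on the minus part has no poles.* Suppose $\varphi:\mathcal C_\emptyset^-\to L$ is a nonzero equivariant map. By (F3), a pole of order $m\ge1$ would give a nonzero map $\mathcal C_\emptyset^-\to\mathbb Q_3(\kappa^{-m})$, equivariant for an open subgroup $U$. Here $\kappa$ also denotes the character of $G$ giving the action on $y$. The map kills the Frobenius elements above $3$, since these are fixed by conjugates of $\gamma$.

Complex conjugation acts trivially on the cohomology of $U$. So the map comes from a nonzero class in $H^1(G_S(K'),\mathbb Q_3(\kappa^{-m}))$, where $K'=K_\infty^U$. At each prime $w$ above $S$, the class is inflated from $H^1(U_w,\mathbb Q_3(\kappa^{-m}))=0$. By Poitou–Tate duality over $K'(\mu_3)$, this contradicts Soulé's theorem [So] that $H^2(G_S(K'(\mu_3)),\mathbb Q_3(m+1))=0$.

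After scaling, the image of $\varphi$ therefore lies in $O$ but not in $3O$.

*The final contradiction.* Modulo $3$ the image of $\varphi$ is $Y^n\mathbb F_3[[Y]]$ for some $n$. By (F1), $\gamma$ acts trivially on its quotient by $Y^{n+2}$. By inflation and restriction, the coefficient of $Y^n$ defines a nonzero character $\xi\in H^1(G_S(K),\mathbb F_3)^-$ that lifts to $H^1(G_S(K),\mathbb F_3[Y]/Y^2)$.

So $\xi\cup\psi=0$, where $\psi(y)=1$ and $\psi(\gamma)=0$. The cup product on the two-dimensional space $H^1(\mathbb Q_{13},\mathbb F_3)$ is alternating and nondegenerate. Hence $\xi_{\mathfrak l}$ is a multiple of the ramified character $\psi_{\mathfrak l}$. In particular, *if $\xi_{\mathfrak l}$ is unramified, it is zero.*

Complex conjugation acts trivially on the local multiplicative group modulo cubes at $7$, so $\xi$ is locally trivial there. Reciprocity then gives, for every $S$-unit $a$,
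$$\xi_{\mathfrak p}(a/\bar a)+\xi_{\mathfrak l}(a/\bar a)=0.\tag{7.1}$$
Let $\alpha=(1+\sqrt{-35})/2$, which generates $\mathfrak p^2$, and $\beta=(19+3\sqrt{-35})/2$, which has norm $13^2$. In $K_{\mathfrak p}=\mathbb Q_3$ we have
$$\alpha/\bar\alpha\in9(1+9\mathbb Z_3),\qquad\beta/\bar\beta\equiv4\pmod 9.$$
These two elements generate $\mathbb Q_3^\times$ modulo cubes. Modulo $\mathfrak l$ we have $\alpha/\bar\alpha\equiv(-3)^{\pm1}$, which is not a cube.

Let $c$ be the value of $\varphi$ on the Frobenius element above $\mathfrak p$ that is fixed by $\gamma$. By (F2), $c\in\mathbb Z_3$.

- If $c$ is a unit, then $n=0$ and $\xi$ lifts to a $\mathbb Z_3$-valued character, given by $\varphi|_{Y=0}$. So $\xi_{\mathfrak l}$ is unramified.
- If $3\mid c$, then $\xi_{\mathfrak p}$ factors through the cyclotomic $\mathbb Z_3$-extension of $\mathbb Q_3$, so it kills $\alpha/\bar\alpha$. By (7.1), $\xi_{\mathfrak l}$ kills a unit that is not a cube. So it is again unramified.

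In both cases $\xi_{\mathfrak l}=0$. Applying (7.1) to $\alpha$ and $\beta$ gives $\xi_{\mathfrak p}=0$. So $\xi$ is a nonzero everywhere unramified cubic character of a field of class number $2$, which is impossible. ∎
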